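\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Which symmetries survive center manifold reduction?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Much of the structure of a network dynamical system can be expressed through linear symmetries that need not be invertible. Nijholt, Rink and Sanders showed that local center manifold reduction preserves these symmetries when they form the regular representation of a finite monoid. We give a necessary and sufficient condition for an arbitrary representation of a finitely generated monoid. Up to adding copies of the representation and trivial summands, symmetric center manifolds always exist precisely when every equivariant germ extends to an equivariant map of polynomial growth. The condition holds for the symmetries that graph fibrations induce between arbitrary networks. It fails in general, and we exhibit a quadratic vector field with six symmetries and no symmetric center manifold. This answers two questions of Nijholt, Rink and Schwenker. We also show that the smallest monoid for which the reduction can fail has four elements, and that no algorithm decides whether it can fail for given representations.
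\end{abstract}

\section{Introduction}\label{sec0}

Networks of coupled cells often undergo bifurcations that would be highly degenerate in other dynamical systems. To analyse such a bifurcation, one would like to pass to a center manifold without losing the structure that causes it. A convenient way to keep track of this structure is to regard it as symmetry. The synchrony spaces and quotients of the groupoid formalism \cite{golstew} come from linear maps that send solutions to solutions \cite{deville}. These maps are usually not invertible, and they form a representation of a monoid or of a quiver \cite{CMR, quiver}.

It is classical that a local center manifold can be chosen invariant under a compact symmetry group \cite{vdbauw}. Nijholt, Rink and Sanders \cite{CMR} proved the same for the regular representation of a finite monoid. This covers the fundamental networks of homogeneous networks, together with their quotients. Later, Nijholt, Rink and Schwenker \cite[Theorem 8.2]{quiver} showed that \emph{global} center manifolds respect every quiver symmetry. A global center manifold requires a globally small nonlinearity, and the bump function that is normally used to arrange this may destroy the symmetry. The authors of \cite{quiver} expected a local theorem to hold for every quiver representation. They left this open, and they also left open the special case of the quiver of quotients of a network.

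Our main result determines when the local theorem holds. Let $E$ be a finite dimensional real representation of a monoid $\Sigma$, and write $E_{m,l}=E^m\oplus\R^l$, with the trivial action on $\R^l$. In the setting of \cite{CMR}, $E$ is the regular representation, $m$ is the dimension of a cell and $l$ is the number of parameters. Sharper versions of the two implications below are given in theorems \ref{suff} and \ref{nec}.

\begin{thr}\label{main}
Let $\Sigma$ be finitely generated and let $1\le k<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] For all $m$ and $l$, every germ of an equivariant $C^k$ vector field on $E_{m,l}$ with a steady state at $0$ has a $\Sigma$-invariant local center manifold of class $C^k$.
\item[(b)] For all $m$ and $l$, every germ at $0$ of an equivariant $C^k$ map from $E_{m,l}$ to itself extends to a globally defined equivariant $C^k$ map whose derivatives of order $0,\dots,k$ grow at most polynomially.
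\end{itemize}
\end{thr}

\noindent We also prove the following.
\begin{itemize}
\item Any finite collection of networks has local center manifolds that are compatible with all graph fibrations between them (theorem \ref{networks}). The networks need not be homogeneous, and the steady states need not be synchronous. This answers the question of \cite{quiver} on quotient networks affirmatively.
\item The local theorem is false for general representations, even for a quadratic vector field and a monoid with six elements (theorem \ref{counter}). This answers the general question of \cite{quiver} negatively.
\item It holds for all representations of monoids with at most three elements. It can fail for a monoid with four elements, and for a single invertible symmetry (theorem \ref{small}).
\item Whether it holds for given center and hyperbolic representations of a finite monoid is undecidable (theorem \ref{undec}).
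\end{itemize}

The proofs for compact groups and for fundamental networks modify the vector field until the global theorem applies. Extensions of polynomial growth do not allow this. We use instead the integral formula of Lyapunov and Perron on a \emph{finite} time interval, and we absorb its boundary terms in a second unknown. The exponential decay in the hyperbolic directions then outweighs the polynomial growth of the extensions.

The paper is organised as follows. Section \ref{sec1} presents the quadratic counterexample, and Section \ref{sec2} contains the definitions. In Section \ref{sec3} we construct symmetric center manifolds, and in Section \ref{sec4} we prove that our condition is necessary. Section \ref{sec5} treats networks and synchrony. In Section \ref{sec6} we apply the criterion to further examples.

\section{An example}\label{sec1}

Let $\mathcal T$ be the algebra of complex upper triangular matrices
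\[
[z,w,v]:=\begin{pmatrix} z& v\\ 0& w\end{pmatrix},
\]
viewed as a real vector space. Consider the linear maps
\begin{gather*}
a[z,w,v]=[z,z,0],\qquad b[z,w,v]=[w,w,0],\\
d_\zeta[z,w,v]=[z,w,\zeta(z-w)]\quad\text{for }\zeta\in\{0,1,i\}.
\end{gather*}
Together with the identity they are closed under composition, so they form a monoid with six elements. Each of them commutes with squaring, because $[z,w,v]^2=[z^2,w^2,v(z+w)]$. Hence the system
\begin{equation}\label{euler}
\dot X=\la X+X^2,\qquad \dot Y=-Y+X^2,\qquad \dot\la=0
\end{equation}
on $\mathcal T\oplus\mathcal T\oplus\R$ is equivariant. It describes a transcritical bifurcation, and its center subspace at the origin is $\{Y=0\}$.

Every local center manifold contains all solutions that remain close to the origin for all time, see remark \ref{bounded}. We show that even this property is incompatible with the symmetry.

\begin{thr}\label{counter}
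Let $Y=\Psi(X,\la)$ be a $C^1$ map that is defined and equivariant near the origin. Then every neighborhood of the origin contains a complete orbit of \eqref{euler} that does not lie in the graph of $\Psi$. In particular, \eqref{euler} has no symmetric local center manifold of class $C^1$.
\end{thr}

\begin{proof}
Fix a small $\la$. Equivariance under $a$ and $b$ implies that
\[
\Psi([z,w,v],\la)=[\psi_\la(z),\psi_\la(w),h(z,w,v)]
\]
for certain $C^1$ functions $\psi_\la$ and $h$. Equivariance under $d_\zeta$ reads
\[
h(z,w,\zeta(z-w))=\zeta\,(\psi_\la(z)-\psi_\la(w)).
\]
We differentiate with respect to $z$ at $z=w$, in the direction $\xi\in\C$. This gives
\[
D_1h(w,w,0)\,\xi+D_3h(w,w,0)(\zeta\xi)=\zeta\, D\psi_\la(w)\,\xi .
\]
For $\zeta=0$ we find $D_1h(w,w,0)=0$, and for $\zeta=1$ we then find $D_3h(w,w,0)=D\psi_\la(w)$. The case $\zeta=i$ now says that $D\psi_\la(w)$ is complex linear. So $\psi_\la$ is holomorphic on a disc $|z|<\delta$ that does not depend on $\la$.

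Let $\la>0$. Along solutions of $\dot z=\la z+z^2$, the quantity $\eta=z/(z+\la)$ satisfies $\dot\eta=\la\eta$. The disc $\Delta_\la=\{|z+\la/2|<\la/2\}=\{\operatorname{Re}\eta<0\}$ therefore consists of complete orbits $z(t)$. For each of them put $y(t)=\int_{-\infty}^t e^{s-t}z(s)^2\,ds$. The scalar matrices $X=z(t)\Id$ and $Y=y(t)\Id$ solve \eqref{euler}, with $|z|\le\la$ and $|y|\le\la^2$.

Suppose that these solutions lie in the graph of $\Psi$ for all small $\la>0$. Then
\[
(\la z+z^2)\psi_\la'(z)=-\psi_\la(z)+z^2
\]
on $\Delta_\la$, and hence on the whole disc $|z|<\delta$ by the identity theorem. Letting $\la\downarrow0$, we obtain Euler's equation $z^2\psi_0'+\psi_0=z^2$. Its only power series solution is $\sum_{n\ge2}(-1)^n(n-1)!\,z^n$, which diverges. This is a contradiction.
\end{proof}

\noindent The use of triangular matrices to force holomorphy is borrowed from noncommutative function theory \cite{KVV}. The example shows that symmetry can tie the local behaviour of a map to its behaviour far away. We will see that this is the only obstruction to the existence of symmetric center manifolds.

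\section{Representations and tempered pairs}\label{sec2}

From now on $\Sigma$ is a monoid with a finite generating set $S$, and $1\le k<\infty$. All representations are real and finite dimensional, and $A_\sigma$ denotes the action of $\sigma\in\Sigma$ on any of them. Every space carries a Euclidean norm, and $B_R$ is the closed ball of radius $R$ around the origin. For a $C^k$ map $u$ on $B_R$ we write
\[
\|u\|_R:=\max_{0\le i\le k}\ \sup_{x\in B_R}\|D^iu(x)\| .
\]

Let $W$ and $H$ be representations. A map $u:W\to H$ is \emph{equivariant} if $u(A_\sigma x)=A_\sigma u(x)$ for all $\sigma\in S$ and $x\in W$. It is \emph{locally equivariant} if it is defined near $0$ and satisfies these identities near $0$. The germs in theorem \ref{main} are the germs of locally equivariant maps.

\begin{defi}
The pair $(W,H)$ is \emph{$k$-tempered} if every locally equivariant $C^k$ map from $W$ to $H$ agrees near $0$ with an equivariant $C^k$ map $U:W\to H$ for which $\|U\|_R$ is bounded by a polynomial in $R$.
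\end{defi}

\noindent Both the neighborhood and the polynomial may depend on the map. The pair $(\mathcal T,\mathcal T)$ of Section \ref{sec1} is not $k$-tempered. Indeed, an equivariant $C^1$ map that agrees with $X\mapsto e^X$ near $0$ has upper left entry $e^z$ everywhere.

Now let $F$ be a locally equivariant $C^k$ vector field on a representation $E$, with $F(0)=0$. The center subspace $W$ and the hyperbolic subspace $H$ of $DF(0)$ are subrepresentations, because $DF(0)$ commutes with every $A_\sigma$. We choose the norm so that they are orthogonal. On $E=W\oplus H$ the equations of motion are
\begin{equation}\label{system}
\dot x=L_cx+f(x,y),\qquad \dot y=L_hy+g(x,y),
\end{equation}
where $G=(f,g)$ satisfies $G(0)=0$ and $DG(0)=0$.

A \emph{local center manifold} is the graph of a continuous map $\psi$ from a neighborhood of $0\in W$ to $H$, with $\psi(0)=0$, such that each solution starting on the graph stays on it for small $|t|$. If $\psi$ is $C^1$, this amounts to the equation
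\begin{equation}\label{tangency}
D\psi(x)\,\big(L_cx+f(x,\psi(x))\big)=L_h\psi(x)+g(x,\psi(x)).
\end{equation}
The terms of first order give $D\psi(0)L_c=L_hD\psi(0)$, so that $D\psi(0)=0$. We call the manifold \emph{symmetric}, or $\Sigma$-invariant, if every $A_\sigma$ maps its germ at $0$ into itself. Equivalently, $\psi$ is locally equivariant. In that case the reduced vector field $x\mapsto L_cx+f(x,\psi(x))$ is locally equivariant too.

Let $P_s$ and $P_u$ be the stable and unstable spectral projections of $L_h$, and put
\[
K(t):=e^{tL_h}P_s\quad(t>0),\qquad K(t):=-e^{tL_h}P_u\quad(t<0).
\]
This function decays exponentially as $|t|\to\infty$. It satisfies $K'=L_hK$ for $t\neq0$, and $K(0+)-K(0-)=\Id$.

\begin{remk}\label{bounded}
We recall why a $C^1$ local center manifold contains every complete solution $(x(t),y(t))$ that stays close enough to $0$. By \eqref{tangency}, the bounded function $z=y-\psi(x)$ satisfies $\dot z=L_hz+r$ with $|r|\le\eta|z|$, where $\eta$ tends to $0$ with the size of the neighborhood. Hence $z=K*r$, and this forces $z=0$ once $\eta\int\|K\|<1$. \hfill$\triangle$
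\end{remk}

\section{Center manifold reduction for tempered pairs}\label{sec3}

This section is devoted to the following theorem. Its hypothesis only concerns maps from the center subspace to the hyperbolic subspace.

\begin{thr}\label{suff}
Let $F$ be a locally equivariant $C^k$ vector field with $F(0)=0$, with center subspace $W$ and hyperbolic subspace $H$. If $(W,H)$ is $k$-tempered, then $F$ has a symmetric local center manifold of class $C^k$.
\end{thr}

\noindent We need three lemmas. The first makes the hypothesis quantitative. Let $\mathcal Y$ be the space of $C^k$ maps $u:B_1\subset W\to H$ such that $u(A_\sigma x)=A_\sigma u(x)$ whenever $\sigma\in S$ and $x,A_\sigma x\in B_1$. It is a Banach space for the norm $\|\cdot\|_1$.

\begin{lem}\label{baire}
Let $(W,H)$ be $k$-tempered. There are $n\ge1$ and $c_0>0$ such that for every $u\in\mathcal Y$ there is an equivariant $C^k$ map $\tilde u:W\to H$ with
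\[
\tilde u=u\ \text{ on }B_{1/n},\qquad \|\tilde u\|_R\le c_0R^n\|u\|_1\ \text{ for all }R\ge1 .
\]
\end{lem}

\begin{proof}
For an integer $n\geq 1$, let $\mathcal X_n$ be the Banach space of equivariant $C^k$ maps $U:W\to H$ with finite norm $\sup_{R\ge1}R^{-n}\|U\|_R$. The set
\[
\mathcal Z_n=\{(u,U)\in\mathcal Y\times\mathcal X_n: u=U\text{ on }B_{1/n}\}
\]
is a closed subspace. By hypothesis, the images of the projections $\mathcal Z_n\to\mathcal Y$ cover $\mathcal Y$. By Baire's theorem one of these images is of the second category. The corresponding projection is then surjective and open \cite[Theorem 2.11]{rudin}, which is the claim.
\end{proof}

\noindent To obtain compactness without losing a derivative, we also need to control the continuity of $D^k\tilde u$. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,1]$ with $\omega(0)=0$ and $\omega(1)=1$. We put
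\[
[v]_{R,\omega}:=\sup_{x\ne x'\in B_R}\frac{\|v(x)-v(x')\|}{\omega(|x-x'|)},\qquad
\|u\|_{R,\omega}:=\|u\|_R+[D^ku]_{R,\omega}.
\]
By the Arzel\`a--Ascoli theorem, a closed ball for $\|\cdot\|_{R,\omega}$ is compact for uniform convergence on $B_R$. Moreover, for $r,R\ge1$ we have
\begin{equation}\label{comp}
\|\varphi\|_{r,\omega}\le R\quad\Longrightarrow\quad \|u\circ\varphi\|_{r,\omega}\le c_r\,R^{k+1}\|u\|_{R,\omega},
\end{equation}
where $c_r$ depends only on $r$ and $k$. Indeed, each derivative of $u\circ\varphi$ of order at most $k$ is a sum of terms $(D^iu\circ\varphi)[D^{j_1}\varphi,\dots,D^{j_i}\varphi]$ with $i\le k$. We have $\omega(Rt)\le R\,\omega(t)$ for all $t$, and $t\le 2r\,\omega(t)$ for $t\le2r$. So the first factor has supremum at most $\|u\|_{R,\omega}$ and seminorm $[\,\cdot\,]_{r,\omega}$ at most $2rR\|u\|_{R,\omega}$. Each other factor has supremum at most $R$ and seminorm at most $2rR$. This gives \eqref{comp}.

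\begin{lem}\label{extension}
Let $(W,H)$ be $k$-tempered, and let $\omega_0:[0,\infty)\to[0,\infty)$ be bounded and nondecreasing, with $\omega_0(t)\to0$ as $t\downarrow0$. There are a modulus $\omega$ for which $\omega_0/\omega$ is bounded on $(0,\infty)$, and constants $N,c>0$ and $0<\rho\le1$, with the following property. For every $u\in\mathcal Y$ with $\|u\|_{1,\omega}<\infty$, there is an equivariant $C^k$ map $U:W\to H$ with
\[
U=u\ \text{ on }B_\rho,\qquad \|U\|_{R,\omega}\le cR^N\|u\|_{1,\omega}\ \text{ for all }R\ge1 .
\]
\end{lem}

\begin{proof}
Take $n$ and $c_0$ from lemma \ref{baire}, and put $\rho=1/n$ and $N=n+1$. We recursively choose numbers $0<\delta_j\le4^{-j}$ and finite sets $\mathcal N_j\subset\mathcal Y$, starting from $\delta_0=1$ and $\mathcal N_{-1}=\{0\}$. Given $\delta_j$, let
\[
\mathcal Y_j=\{u\in\mathcal Y:\|u\|_1\le1,\ \|D^ku(x)-D^ku(x')\|\le2^{-j}\text{ if }|x-x'|\le\delta_j\}.
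\]
Fix a finite $\delta_j$-dense subset of $B_1$. If the derivatives of order $0,\dots,k$ of two elements of $\mathcal Y_j$ differ by at most $2^{-j}$ on this subset, then the two elements are at distance at most $3\cdot2^{-j}$ in $\mathcal Y$. Hence there is a finite set $\mathcal N_j\subset\mathcal Y_j$ such that every element of $\mathcal Y_j$ lies within $3\cdot2^{-j}$ of $\mathcal N_j$.

For each difference $q=p-p'$ with $p\in\mathcal N_j$ and $p'\in\mathcal N_{j-1}$, we fix a map $\tilde q$ as in lemma \ref{baire}. We then choose $\delta_{j+1}\le\delta_j/4$ so small that $\omega_0(\delta_{j+1})\le2^{-j}$, and that each of the finitely many maps $\tilde q$ fixed so far satisfies
\begin{equation}\label{osc}
\|D^k\tilde q(x)-D^k\tilde q(x')\|\le4^{-j}R^{n+1}
\end{equation}
for all $R\ge1$ and all $x,x'\in B_R$ with $|x-x'|\le\delta_{j+1}$. This is possible. For large $R$ the inequality follows from the growth bound on $\tilde q$, and for the remaining $R$ we use uniform continuity.

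Let $\omega(0)=0$ and $\omega(\delta_j)=2^{-j}$, let $\omega$ be affine on each $[\delta_{j+1},\delta_j]$, and let $\omega=1$ on $[1,\infty)$. The slope of $\omega$ is at most $2^{-j}/(6\delta_{j+1})$ just to the right of $\delta_{j+1}$, and at least $2^{-j}/(4\delta_{j+1})$ just to the left. So $\omega$ is a modulus. On $(0,\delta_1]$ we have $\omega_0\le4\omega$, and elsewhere $\omega\ge1/2$. Thus $\omega_0/\omega$ is bounded.

By scaling, it suffices to treat $u\in\mathcal Y$ with $\|u\|_{1,\omega}=1$. Such a $u$ lies in every $\mathcal Y_j$. Choose $p_j\in\mathcal N_j$ with $\|u-p_j\|_1\le3\cdot2^{-j}$, and put $q_j=p_j-p_{j-1}$, where $p_{-1}=0$. Then $\|q_j\|_1\le9\cdot2^{-j}$ and $u=\sum_{j\ge0}q_j$. The series $U=\sum_{j\ge0}\tilde q_j$ defines an equivariant $C^k$ map that equals $u$ on $B_\rho$ and satisfies $\|U\|_R\le18c_0R^n$.

Let $x,x'\in B_R$ with $\delta_{j+2}<|x-x'|\le\delta_{j+1}$. We apply \eqref{osc} to $\tilde q_0,\dots,\tilde q_j$, and the growth bound to the other terms. This yields
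\begin{align*}
\|D^kU(x)-D^kU(x')\|&\le(j+1)4^{-j}R^{n+1}+18c_02^{-j}R^n\\
&\le4(1+18c_0)R^N\omega(|x-x'|).
\end{align*}
If $|x-x'|>\delta_1$, the final inequality follows from $\omega(|x-x'|)\ge1/2$ and the bound on $\|U\|_R$. This proves the lemma.
\end{proof}

\noindent The last lemma concerns the flow in the center directions. Define
\[
r(t):=1+\max_{|s|\le|t|}\|e^{sL_c}\| .
\]
This function grows at most polynomially, because $L_c$ has purely imaginary spectrum.

\begin{lem}\label{flow}
Let $\omega$ be a modulus and let $T>0$. There is an $\eta>0$ with the following property. If $w:B_{r(T)}\to W$ satisfies $\|w\|_{r(T),\omega}\le\eta$, then the flow $\varphi_t$ of $\dot x=L_cx+w(x)$ is defined on $B_1$ for $|t|\le T$, and $\|\varphi_t\|_{1,\omega}\le r(t)$.
\end{lem}

\begin{proof}
Consider the Picard iterates
\[
\varphi^0_t=e^{tL_c},\qquad \varphi_t^{j+1}=e^{tL_c}+\int_0^te^{(t-s)L_c}\,w\circ\varphi^j_s\,ds .
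\]
If $\|\varphi^j_t\|_{1,\omega}\le r(t)$ for $|t|\le T$, then by \eqref{comp} the integral has norm at most $c_1T\,r(T)^{k+2}\eta$. We choose $\eta$ so that this is at most $1$. By induction, all iterates then satisfy the required bound. They converge uniformly to the flow, since $w$ is Lipschitz on $B_{r(T)}$, and the bound passes to the limit.
\end{proof}

\noindent We shall use the fixed point theorem of Fan and Glicksberg \cite{fan, glicksberg}. It states the following. Let $\mathcal P$ be a nonempty compact convex subset of a locally convex Hausdorff space, and let $\Phi$ assign to each $p\in\mathcal P$ a nonempty convex set $\Phi(p)\subset\mathcal P$. If $\Phi$ has closed graph, then $p\in\Phi(p)$ for some $p$.

\begin{proof}[Proof of theorem \ref{suff}]
\emph{Step 1: rescaling.} Write $F$ as in \eqref{system}, and fix a small closed ball around $0$ on which $G$ is $C^k$. Let $\omega_0(t)^2$ be the supremum of $\|D^kG(p)-D^kG(p')\|$ over all $p,p'$ in this ball with $|p-p'|\le t$. Take $\omega,N,c$ and $\rho$ from lemma \ref{extension}.

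Dilations commute with the symmetries. We may therefore replace $G$ by $G_\eps=(f_\eps,g_\eps)$, where $G_\eps(p)=\eps^{-1}G(\eps p)$ and $0<\eps\le1$. For every fixed $R$ we have
\begin{equation}\label{smallG}
\|G_\eps\|_{R,\omega}\to0\quad\text{as }\eps\downarrow0 .
\end{equation}
Indeed, $\|G_\eps\|_R\to0$ because $G(0)=0$ and $DG(0)=0$. Furthermore, for small $\eps$ and $p,p'\in B_R$,
\[
\|D^kG_\eps(p)-D^kG_\eps(p')\|\le\omega_0(\eps|p-p'|)^2\le\omega_0(2\eps R)\,\omega_0(|p-p'|),
\]
and $\omega_0/\omega$ is bounded.

\emph{Step 2: the constants.} The function
\[
\theta(t):=c\,c_1\,\|K(t)\|\,r(t)^{N+k+1}
\]
decays exponentially. Put $M=\int_\R\theta(t)\,dt$, and fix $T>0$ with $\theta(T)+\theta(-T)\le1/2$. Take $\eta$ from lemma \ref{flow}.

Let $\mathcal P$ be the set of pairs $(\psi,u)$ of equivariant $C^k$ maps $W\to H$ that vanish at $0$ and satisfy
\[
\|\psi\|_{R,\omega}\le MR^N,\qquad\|u\|_{R,\omega}\le R^N\qquad\text{for all }R\ge1 .
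\]
This set is nonempty and convex, and it is compact for locally uniform convergence. For $(\psi,u)\in\mathcal P$ we have $\|(\Id,\psi)\|_{r(T),\omega}\le R':=r(T)+Mr(T)^N$. By \eqref{comp} and \eqref{smallG}, we can fix $\eps$ so small that
\begin{equation}\label{choice}
\|G_\eps\circ(\Id,\psi)\|_{r(T),\omega}\le\min\{\eta,1/(2c)\}\quad\text{for all }(\psi,u)\in\mathcal P .
\end{equation}
We also take $\eps$ so small that $G_\eps(A_\sigma p)=A_\sigma G_\eps(p)$ for all $p\in B_{R'}$ and $\sigma\in S$.

\emph{Step 3: the fixed point problem.} Given $(\psi,u)\in\mathcal P$, let $\varphi_t$ be the flow of
\[
v(x):=L_cx+f_\eps(x,\psi(x)).
\]
Lemma \ref{flow} applies to this flow. For $x\in B_1$ we may thus define
\begin{align}
\hat\psi(x)&:=\int_{-T}^TK(t)\,u(\varphi_{-t}(x))\,dt,\label{hatpsi}\\
\hat u(x)&:=g_\eps(x,\psi(x))+K(T)\,u(\varphi_{-T}(x))-K(-T)\,u(\varphi_T(x)).\label{hatu}
\end{align}
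Both maps vanish at $0$. By \eqref{comp} we have $\|u\circ\varphi_t\|_{1,\omega}\le c_1r(t)^{N+k+1}$ for $|t|\le T$. Together with \eqref{choice}, this gives
\begin{equation}\label{selfmap}
c\,\|\hat\psi\|_{1,\omega}\le M,\qquad c\,\|\hat u\|_{1,\omega}\le\tfrac12+\theta(T)+\theta(-T)\le1 .
\end{equation}
Let $\sigma\in S$, and suppose that $x$ and $A_\sigma x$ lie in $B_1$. The curve $\varphi_t(x)$ stays in $B_{r(T)}$ for $|t|\le T$, and on this ball $v\circ A_\sigma=A_\sigma\circ v$. Uniqueness of solutions gives $A_\sigma\varphi_t(x)=\varphi_t(A_\sigma x)$. Since $K(t)$ commutes with $A_\sigma$, it follows that $\hat\psi$ and $\hat u$ belong to $\mathcal Y$.

Now set
\[
\Phi(\psi,u):=\{(\psi',u')\in\mathcal P:\ \psi'=\hat\psi\text{ and }u'=\hat u\text{ on }B_\rho\}.
\]
This set is convex. It is nonempty by lemma \ref{extension} and \eqref{selfmap}. If a sequence converges in $\mathcal P$, then the corresponding flows converge uniformly on $[-T,T]\times B_1$ by Gronwall's inequality. The maps \eqref{hatpsi} and \eqref{hatu} then converge uniformly on $B_1$ to those of the limit. So $\Phi$ has closed graph, and there is a pair $(\psi,u)\in\mathcal P$ with $\psi=\hat\psi$ and $u=\hat u$ on $B_\rho$.

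\emph{Step 4: invariance.} For this pair, for $|x|<\rho$ and for small $|\tau|$, we have
\[
\psi(\varphi_\tau(x))=\int_{\tau-T}^{\tau+T}K(\tau-s)\,u(\varphi_s(x))\,ds .
\]
We differentiate at $\tau=0$, taking into account the jump of $K$, and find
\[
D\psi(x)v(x)=L_h\psi(x)+u(x)+K(-T)\,u(\varphi_T(x))-K(T)\,u(\varphi_{-T}(x)).
\]
Because $u(x)=\hat u(x)$, the right hand side equals $L_h\psi(x)+g_\eps(x,\psi(x))$. This is equation \eqref{tangency} for the rescaled system. As $\psi$ is equivariant and of class $C^k$, the theorem follows.
\end{proof}

\begin{remk}
Parameters $\la\in\R^l$ are included by adding the equation $\dot\la=0$. The center subspace of the augmented system is an invariant complement of $H$, so it is isomorphic to $W\oplus\R^l$, compare \cite{CMR}. Theorem \ref{suff} therefore applies to families when $(W\oplus\R^l,H)$ is $k$-tempered. \hfill$\triangle$
\end{remk}

\section{Extensions from center manifolds}\label{sec4}

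We turn to the converse. The idea is to let a slow variable first copy a given germ onto the center manifold, and then contract the center directions. The center manifold has to be defined on a ball of fixed size, and so it must supply the values of the germ on larger and larger sets.

Choose smooth functions $\alpha_0,\beta_0,\gamma_0\ge0$ on $\R$ that are positive exactly on the intervals $(2,4)$, $(1,3)$ and $(1,2)$, respectively. Put $\alpha(s)=\sum_{j\ge1}e^{-j^2}\alpha_0(4^js)$, and define $\beta$ and $\gamma$ in the same way. These three functions are smooth and vanish to infinite order at $0$. Given a locally equivariant $C^k$ map $u$ from $W$ to $H$, consider the system
\begin{equation}\label{test}
\dot x=-\alpha(s)\,x,\qquad\dot s=\beta(s),\qquad\dot y=-y+\gamma(s)\,u(x)
\end{equation}
on $W\oplus\R\oplus H$. It is locally equivariant and as smooth as $u$. Its center subspace is $W\oplus\R$ and its hyperbolic subspace is $H$.

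\begin{thr}\label{nec}
Suppose that \eqref{test} has a symmetric local center manifold of class $C^i$, where $0\le i\le k$. Then $u$ agrees near $0$ with an equivariant $C^i$ map $W\to H$ whose derivatives of order $0,\dots,i$ grow at most polynomially.

In particular, $(W,H)$ is $k$-tempered if every locally equivariant $C^k$ vector field with center subspace $W\oplus\R$ and hyperbolic subspace $H$ has a symmetric local center manifold of class $C^k$.
\end{thr}

\begin{proof}
Let the center manifold be $y=\psi(x,s)$. Choose $\delta>0$ so that the box $|x|\le\delta$, $|s|\le\delta$ lies in the interior of the region where $\psi$ is defined and equivariant. Fix $j\geq 1$ with $3\cdot4^{-j}<\delta$, and let $s(t)$ solve $\dot s=\beta(s)$ with $s(0)=2\cdot4^{-j}$. As $t$ runs through $\R$, this solution increases from $4^{-j}$ to $3\cdot4^{-j}$.

For $t<0$ we have $\alpha(s(t))=0$ and $\gamma(s(t))>0$. For $t\ge0$ we have $\gamma(s(t))=0$. Moreover, $\alpha(s(t))$ has a positive limit as $t\to\infty$. The nondecreasing function
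\[
\mu(t):=\exp\int_0^t\alpha(s(\tau))\,d\tau
\]
therefore equals $1$ for $t\le0$, and satisfies $e^t\le C\mu(t)^N$ for $t\ge0$ and certain constants $C$ and $N$. Define
\[
U_t(x):=e^t\,\psi\big(x/\mu(t),s(t)\big)\quad\text{for }|x|\le\delta\mu(t).
\]
The curve $(x/\mu(t),s(t))$ solves the first two equations of \eqref{test}. Once it is in the box, it stays there. The invariance of the center manifold thus gives
\[
\frac{\partial}{\partial t}U_t(x)=e^t\gamma(s(t))\,u(x/\mu(t))\quad\text{for }|x|\le\delta\mu(t).
\]
Since $\psi$ is bounded on the box, $U_t\to0$ on $B_\delta$ as $t\to-\infty$. Hence
\[
U_0=\Gamma u\ \text{ on }B_\delta,\qquad\text{where }\Gamma:=\int_{-\infty}^0e^t\gamma(s(t))\,dt>0 .
\]
For $t\ge0$ the derivative vanishes, so $U_{t'}$ extends $U_t$ whenever $t'\ge t\ge0$. These maps fit together to a $C^i$ map $U:W\to H$. It is equivariant, as one sees by evaluating $U_t$ at $x$ and $A_\sigma x$ for large $t$. On the ball of radius $\delta\mu(t)$, its derivatives of order $0,\dots,i$ are bounded by a constant times $e^t\le C\mu(t)^N$. So $U/\Gamma$ is the required extension.
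\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Condition (b) says that all pairs $(E_{m,l},E_{m,l})$ are $k$-tempered. Assume this, and let $E_{m,l}=W\oplus H$ be a splitting into subrepresentations. By composing with the equivariant inclusions and projections, we see that $(W,H)$ is $k$-tempered. So (a) follows from theorem \ref{suff}.

Conversely, assume (a) and take $W=H=E_{m,l}$. Then \eqref{test} is a vector field on $E_{2m,2l+1}$, and (b) follows from theorem \ref{nec}.
\end{proof}

\section{Networks and synchrony}\label{sec5}

The symmetries of a network act by copying the states of cells. For such symmetries the criterion is easy to check, because one can truncate each cell separately.

\begin{defi}
A representation is \emph{cellular} if it can be written as a direct sum $\bigoplus_iV_i$ of Euclidean spaces with the following property. For every $\sigma\in S$ and every $i$, there are an index $j$ and a linear map $Q:V_j\to V_i$, either zero or isometric, such that $(A_\sigma x)_i=Qx_j$ for all $x$.
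\end{defi}

\noindent Orthogonal representations are cellular. So is the regular representation $(A_\sigma x)_\tau=x_{\tau\sigma}$ of a finite monoid that is used in \cite{CMR}, and so is any direct sum of cellular representations.

\begin{lem}\label{cellular}
Let $W$ be a direct summand of a cellular representation. Then $(W,H)$ is $k$-tempered for every representation $H$ and every $k$.
\end{lem}

\begin{proof}
Let $\chi:\R\to\R$ be smooth, compactly supported and equal to $1$ near $0$. On the cellular representation, the formula $\kappa_0(x)_i=\chi(|x_i|^2)\,x_i$ defines an equivariant map. Composing it with the inclusion of $W$ and an equivariant projection onto $W$, we obtain an equivariant map $\kappa:W\to W$. This map equals the identity near $0$, and it is bounded together with each of its derivatives.

Let $u$ be locally equivariant and let $\eps>0$ be small. Then $x\mapsto u(\eps\kappa(x/\eps))$ is defined and equivariant on all of $W$. It agrees with $u$ near $0$, and its derivatives of order $0,\dots,k$ are bounded.
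\end{proof}

\noindent Belitskii and Rayskin \cite{blid} use bounded local identity maps such as $\kappa$ to extend germs on Banach spaces without bump functions. Lemma \ref{cellular} is an equivariant version of this device. Combined with theorem \ref{suff}, it recovers the existence theorem of \cite{CMR}, and it requires nothing of the action on the hyperbolic subspace.

Now consider finitely many networks, indexed by $v$. The phase space $E_v$ of network $v$ is the direct sum of the phase spaces of its finitely many cells. A \emph{cell map} is a map $\phi^*:E_v\to E_w$ of the form $(\phi^*x)_i=x_{\phi(i)}$. Here $\phi$ sends each cell of network $w$ to a cell of network $v$ with the same phase space. If $\phi$ is a graph fibration, then $\phi^*$ intertwines the corresponding admissible vector fields \cite{deville}. The inclusion of a quotient network and the projection onto a subnetwork are of this kind.

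\begin{thr}\label{networks}
For each $v$, let $F_v$ be a $C^k$ vector field on $E_v$ with a steady state $p_v$. There are $C^k$ local center manifolds $\mathcal M_v$ of $F_v$ at $p_v$ with the following property. For every cell map $\phi^*:E_v\to E_w$ with $\phi^*p_v=p_w$ and $\phi^*\circ F_v=F_w\circ\phi^*$, we have
\[
\phi^*\mathcal M_v\subset\mathcal M_w
\]
as germs, and $\phi^*$ intertwines the reduced vector fields. If $\phi^*$ is injective, then $\phi^*\mathcal M_v=\mathcal M_w\cap\phi^*E_v$ as germs.
\end{thr}

\begin{proof}
We translate each $p_v$ to the origin, which does not change the cell maps in question. Let $F=\bigoplus_vF_v$ on $E=\bigoplus_vE_v$, and let $\pi_v:E\to E$ be the projection onto $E_v$. Let $\Sigma$ be generated by the $\pi_v$ and by the maps $\phi^*\circ\pi_v$, where $\phi^*$ runs through the finitely many cell maps of the statement. This representation is cellular, and $F$ is equivariant because all $F_v(0)=0$.

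By lemma \ref{cellular} and theorem \ref{suff}, $F$ has a symmetric $C^k$ local center manifold. It is the graph of a map $\psi$ from $\bigoplus_vW_v$ to $\bigoplus_vH_v$, where $W_v$ and $H_v$ are the center and hyperbolic subspaces of $DF_v(0)$. Since $\psi$ commutes with the $\pi_v$, we have $\psi=\bigoplus_v\psi_v$ near $0$. By \eqref{tangency}, the graph $\mathcal M_v$ of $\psi_v$ is a local center manifold of $F_v$. The other generators give $\phi^*\circ\psi_v=\psi_w\circ\phi^*$ near $0$, which proves the first two claims.

Finally, let $\phi^*$ be injective, and let $x+\psi_w(x)$ be a point of $\mathcal M_w$ near $0$ that lies in $\phi^*E_v=\phi^*W_v\oplus\phi^*H_v$. Then $x=\phi^*x'$ for a small $x'\in W_v$, and $x+\psi_w(x)=\phi^*(x'+\psi_v(x'))$.
\end{proof}

\begin{remk}
Applied to all quotients of a network $\mathbf N$, theorem \ref{networks} is the local center manifold theorem for the quiver $\mathbf{QuoQ}(\mathbf N)$ that was asked for in \cite{quiver}. The subnetworks of $\mathbf N$ can be included at the same time, and parameters can be treated as an extra cell. One may also include every flow-invariant polydiagonal through the steady state, whether it is robust or not. A single center manifold then meets each of these spaces in a center manifold of the restricted system. \hfill$\triangle$
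\end{remk}

\section{Examples}\label{sec6}

We finish with three applications of the criterion beyond networks.

\subsection{A tempered pair without a cut-off}

Let $\Sigma=\Z$ act on $W=\R^2$ through $A(x_1,x_2)=(2x_1,x_2/2)$. An equivariant map that is the identity near $0$ is the identity on both axes. So there is no map $\kappa$ as in lemma \ref{cellular}. Nevertheless, $(W,H)$ is $k$-tempered for every $H$.

Indeed, let $u$ be locally equivariant, and let $\Omega=(-\delta,\delta)^2$ with $\delta$ small. For each $x$, the integers $n$ with $A^nx\in\Omega$ are consecutive. Hence $u|_\Omega$ has a unique equivariant extension to $\bigcup_nA^n\Omega$. Every point with $|x_1x_2|<\delta^2/2$ is sent into $\Omega$ by some $A^n$ with $|n|\le C\log(2+|x|)$. On this region, the extension and its derivatives therefore grow at most polynomially. It remains to multiply by a bump function of the invariant $x_1x_2$.

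\subsection{Small monoids}

\begin{thr}\label{small}
\begin{itemize}
\item[(i)] If $\Sigma$ has at most three elements, then every locally equivariant $C^k$ vector field that vanishes at $0$ has a symmetric $C^k$ local center manifold.
\item[(ii)] For $\Sigma=\Z$, and for a commutative monoid with four elements, there are locally equivariant $C^\infty$ vector fields without any symmetric local center manifold, even a continuous one.
\end{itemize}
\end{thr}

\begin{proof}
(i) We show that every representation is cellular. If $\Sigma$ is generated by one element, then this element acts as the direct sum of a nilpotent map and a map of finite order. The first is cellular in a Jordan basis, and the second is orthogonal for a suitable inner product.

Otherwise $\Sigma=\{1,a,b\}$ with $a^2\in\{1,a\}$ and $b^2\in\{1,b\}$. If $a$ and $b$ commute, then $A_a$ and $A_b$ are simultaneously diagonalisable with eigenvalues in $\{0,\pm1\}$, and we are done. This covers the case that $a$ is invertible, because left and right multiplication by $a$ then swap $1$ and $a$ and so fix $b$. The same holds if $b$ is invertible.

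In the remaining case, $a$ and $b$ are idempotent and $\{ab,ba\}=\{a,b\}$. So $A_a$ and $A_b$ are projections with a common kernel or a common image. In a suitable splitting we have $A_a(x,y)=(x,0)$, and
\[
A_b(x,y)=(x,Qx)\qquad\text{or}\qquad A_b(x,y)=(x+Qy,0)
\]
for a linear map $Q$. By bringing $Q$ into rank normal form, we split the representation into one-dimensional summands, which are cellular, and two-dimensional summands with $Q=1$. The latter are cellular in the coordinates $(x,y)$ in the first case, and in the coordinates $(x,x+y)$ in the second.

(ii) Let $\Z$ act trivially on $H=\R$, and on $W=\R^3$ by
\[
J^n(x_1,x_2,x_3)=(x_1,\ x_2+nx_1,\ x_3+2nx_2+n^2x_1).
\]
The functions $x_1$ and $q=x_2^2-x_1x_3$ are invariant. Let $\chi$ be smooth and supported in $[-1,1]$, with $\chi(0)=1$. For $|x_2|,|x_3|<1/2$ we define
\[
u(x)=\sgn(x_2)\,e^{-1/q}\chi(x_1/q)\ \text{ if }q>0,\qquad u(x)=0\ \text{ if }q\le0 .
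\]
If $q>0$ and $|x_1|\le q$, then $x_2^2=q+x_1x_3\ge q/2$, and hence $|x_1|\le2x_2^2<|x_2|$. At such points the sign of $x_2$ is locally constant and is not changed by $J^{\pm1}$. Near the other points with $q>0$ the function $u$ vanishes, and all its derivatives tend to $0$ as $q\downarrow0$. So $u$ is smooth and locally equivariant.

On the other hand, $J^n(-2t/n,t,0)=(-2t/n,-t,0)$. Letting $n\to\infty$, we see that every continuous invariant function on $\R^3$ takes the same value at $(0,t,0)$ and $(0,-t,0)$. But $u(0,\pm t,0)=\pm e^{-1/t^2}$ for small $t>0$. So the germ of $u$ has no continuous invariant extension. By theorem \ref{nec} with $i=0$, the system \eqref{test} has no symmetric local center manifold.

Next, let $\Sigma=\{1,a,b,0\}$, where the product of any two elements other than $1$ is $0$. Let it act on $W=\R^3\oplus\R^3$ and $H=\R^2$ by
\[
A_a(x,x')=(0,x),\quad A_b(x,x')=(0,Jx),\quad A_a(y,y')=A_b(y,y')=(0,y).
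\]
The map $(x,x')\mapsto(u(x),u(x'))$ is locally equivariant. A continuous equivariant extension $(U_1,U_2)$ of its germ would satisfy $U_2(0,x)=U_1(x,0)=U_2(0,Jx)$. Then $U_2(0,\cdot)$ would be an invariant extension of the germ of $u$, which is impossible. So theorem \ref{nec} applies again.
\end{proof}

\begin{remk}
The vector fields in (ii) are only locally equivariant, whereas \eqref{euler} is polynomial and equivariant everywhere. We have not determined the smallest monoid that admits a globally equivariant counterexample. \hfill$\triangle$
\end{remk}

\subsection{Undecidability}

One might hope to replace temperedness by a finite algebraic test, at least for finite monoids. Our last result rules this out.

\begin{thr}\label{undec}
Fix $k\ge1$. No algorithm decides, given a finite monoid and two representations $W'$ and $H$ by rational matrices, whether every locally equivariant $C^k$ vector field with center subspace $W'$ and hyperbolic subspace $H$ has a symmetric $C^k$ local center manifold.
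\end{thr}

\noindent We use the negative solution of Hilbert's tenth problem \cite{matiyasevich}: no algorithm decides whether an integer polynomial has a zero in $\N^n$, where $\N=\{0,1,\dots\}$. The translation of such a polynomial into a differential equation by means of the operators $z_j\partial/\partial z_j$ is a known device, see \cite{denef}.

\begin{proof}
Let $P(t)=\sum_{|\nu|\le d}c_\nu t^\nu$ be an integer polynomial in $t_1,\dots,t_n$. Let $X=\C^{n+1}\times\C\times\C$, with points $(z,v,w)$ and $z=(z_0,\dots,z_n)$. We consider the following equations for complex functions $f_\nu$ and $h_{\nu,j}$ on $X$, where $|\nu|\le d$ and $0\le j\le n$, and where $e_j$ denotes the unit vector with index $j$:
\begin{equation}\label{dioph}
\begin{aligned}
f_\nu(z,v,w)&=f_\nu(z,0,0)=:f_\nu(z),\\
h_{\nu,j}(z,v,\zeta w)&=\zeta\,h_{\nu,j}(z,v,w)&&\text{for }\zeta\in\{\tfrac12,i\},\\
h_{\nu,j}(z,v,v)&=f_\nu(z+ve_j)-f_\nu(z),\\
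f_{\nu+e_j}(z)&=h_{\nu,j}(z,0,z_j)&&\text{for }|\nu|<d,\ j\ge1,\\
\textstyle\sum_\nu c_\nu f_\nu(z)&=0 .
\end{aligned}
\end{equation}
For a $C^1$ solution, the second line implies that $h_{\nu,j}=w\,\ell_{\nu,j}(z,v)$ with $\ell_{\nu,j}$ continuous. By the third line, $f_\nu$ is then holomorphic and $\partial f_\nu/\partial z_j=\ell_{\nu,j}(z,0)$. The last two lines now give
\[
P\Big(z_1\frac{\partial}{\partial z_1},\dots,z_n\frac{\partial}{\partial z_n}\Big)f_0=0 .
\]
This operator multiplies the monomial $z_0^{m_0}\cdots z_n^{m_n}$ by $P(m_1,\dots,m_n)$.

Suppose first that $P$ has no zero in $\N^n$. Then $f_0$ vanishes, and so do all $f_\nu$ and $h_{\nu,j}$. More precisely, every $C^1$ solution on a given neighborhood of $0$ vanishes on a smaller neighborhood that does not depend on the solution.

Suppose next that $P(m)=0$ for some $m\in\N^n$. Put $f_0=(e^{z_0}-1)z_1^{m_1}\cdots z_n^{m_n}$ and $f_\nu=m^\nu f_0$, and let $\ell_{\nu,j}$ be the corresponding difference quotients. This is a solution that vanishes at $0$. Every global $C^1$ solution with the same germ has the same entire function $f_0$, so it does not grow polynomially.

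It remains to express \eqref{dioph} as equivariance. Collect the unknowns into a single map $\phi:X\to V$. Then \eqref{dioph} has the form $\sum_{p=1}^r\Lambda_p\,\phi(D_p\xi)=0$, with real linear maps $\Lambda_p$ and $D_p$ that have rational matrices. Let
\[
Z=\Big\{y\in V^r:\sum_p\Lambda_py_p=0\Big\},\qquad W=X\oplus X,\qquad H=Z\oplus V .
\]
We define $r+2$ linear maps on $W\oplus H$. The first projects both $W$ and $H$ onto their first summands, and the second projects both onto their second summands. The others act by $(\xi,\xi')\mapsto(0,D_p\xi)$ on $W$ and by $(y,y')\mapsto(0,y_p)$ on $H$. Together with $\Id$ and $0$, these maps form a finite monoid. The equivariant maps from $W$ to $H$, local or global, are exactly the maps
\[
(\xi,\xi')\mapsto\big((\phi(D_p\xi))_{p=1}^r,\ \phi(\xi')\big),
\]
where $\phi$ is a solution of \eqref{dioph} with $\phi(0)=0$.

Put $W'=W\oplus\R$, with the trivial action on $\R$. All these data can be computed from $P$. If $P$ has no zero in $\N^n$, then every locally equivariant $C^k$ map from $W'$ to $H$ vanishes near $0$, as we see by fixing the last coordinate. By theorem \ref{suff}, symmetric center manifolds then always exist. If $P$ has a zero, then $(W,H)$ is not $k$-tempered, and theorem \ref{nec} provides a vector field without a symmetric $C^k$ center manifold. An algorithm as in the statement would therefore solve Hilbert's tenth problem.
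\end{proof}

\end{document}
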